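\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\nn}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dist}{\mathsf d}
\newcommand{\XX}{\mathcal X}
\newcommand{\ep}{\epsilon}
\newcommand{\Sine}{\mathrm{Sine}_\beta}

\begin{document}
\title{Local limits of Siegel Brownian motion at the critical time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the bulk and edge limits of Siegel Brownian motion with $N$ particles at times of order $N$, for every $\beta>0$ and arbitrary initial data. The limits are systems of interacting diffusions indexed by a monotone function of the initial data, and the particles converge if and only if this function does. Bounded initial data lead to one universal process in the bulk and one at the edge. The gaps of the bulk process interpolate between those of $\Sine$ and those of a lattice with Gaussian perturbations. We also prove averaged $\Sine$ universality at all times $1\ll t\ll N$. The same limits describe the singular values of Brownian motion on the real, complex and quaternionic general linear groups. The proof inverts the resolvent on the line $\operatorname{Im}z=\pi$. The resulting quantiles satisfy a stability estimate that does not depend on the number of particles.
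\end{abstract}
\maketitle

\section{Introduction}
Menon and Yu~\cite{MY} derived from the geometry of the Siegel half-space the case $a=1$ of the particle system
\begin{align}\label{eq:siegel}
\dd\sigma_i=\frac1N\Big(a\coth\sigma_i+\sum_{j\ne i}\frac{\sinh\sigma_i}{\cosh\sigma_i-\cosh\sigma_j}\Big)\dd t+\sqrt{\frac2{N\beta}}\,\dd B_i ,
\end{align}
where $0\le\sigma_1\le\dots\le\sigma_N$. We allow all $a,\beta>0$ and keep the name Siegel Brownian motion. It is a radial Heckman--Opdam process~\cite{Sch}. For $a=1/\beta$ it is, up to a linear time change, the DMPK equation for a disordered wire~\cite{Been}.

Yu~\cite{Yu} recently proved rigidity for \eqref{eq:siegel} up to time $\frac13\log N$, for $a=1$, $\beta\ge1$ and finitely supported initial measures. Rigidity is the usual first step towards local statistics. As long as the spacing is much smaller than the range of the interaction, one expects the statistics of Dyson Brownian motion, for which see~\cite{LSY,HXX}. But the range is of order one, and the spacing grows like $t/N$. The hyperbolic geometry therefore reaches the scale of single particles at times $t\asymp N$, and new limits should appear there.

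Such limits have been found for $\beta=2$, where the models are determinantal. They include Johansson's bulk process~\cite{Joh} and the critical kernels for products of complex matrices~\cite{ABK,LWW}. Ahn~\cite{Ahn} constructed the edge limit of Brownian motion on $\mathrm{GL}_N(\mathbb C)$ started at the identity. Wang and Wolfs~\cite{WW} analysed the DMPK equation at $\beta=2$. The work closest to ours is that of Assiotis and Mirsajjadi~\cite{AM}, who used intertwining relations to obtain the edge limit on $\mathrm{GL}_N(\mathbb C)$ from general initial data; see also~\cite{Mir}. We know of no corresponding result for any other $\beta$, including the real case $\beta=1$, and of no classification in the bulk even for $\beta=2$.

This paper finds all bulk and edge limits at times $t\asymp N$, for every $\beta>0$. It gives a necessary and sufficient condition for convergence to each of them. It also shows that the universal bulk limit connects $\Sine$ to a lattice.

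The method starts from the stochastic Hamilton--Jacobi equation of~\cite{Yu}. That paper studies it near the real axis. We use the opposite side of the strip, where the resolvent is real and increasing. Its inverse function moves at constant speed, up to an error bounded independently of $N$. The main new estimate says that this inverse function is almost conserved between ordered solutions. As in the principle of Crandall and Tartar~\cite{CT}, order and conservation together give stability.

For the $\Sine$ limit we couple with a Gaussian ensemble through the noise, as in~\cite{LSY}. We then combine the monotonicity of gaps, used by Tsai~\cite{Tsai} for Dyson's model, with the cancellation of discrepancies familiar from attractive particle systems~\cite{Rez}.

We do not treat bounded labels, that is, particles next to the wall at the origin. We also do not prove that the edge process tends to $\mathrm{Airy}_\beta$ at small times.

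\subsection{Main results}
From now on time is measured by $\tau=t/N$. The processes $W_i$, $i\in\Z$, are independent Brownian motions with variance $2\tau/\beta$. Constants $C$ depend only on $a$ and $\beta$. Initial data are deterministic and may depend on $N$.

Away from the wall, \eqref{eq:siegel} resembles the \emph{hyperbolic Dyson Brownian motion}
\begin{align}\label{eq:A}
\dd x_i=\Big(i+\sum_{j\ne i}\bb(x_i-x_j)\Big)\dd\tau+\dd W_i,\qquad \bb(v)=\frac{\operatorname{sgn}v}{e^{|v|}-1},
\end{align}
whose ordered particles are labelled by an interval of integers. If this interval is $[m,n]$, the drift equals $\frac{m+n}2+\frac12\sum_{j\ne i}\coth\frac{x_i-x_j}2$. For $\beta=1,2,4$ this system describes, up to a time change and a translation, the logarithms of the squared singular values of Brownian motion on the general linear group; see~\cite{NRW,AM}.

Define the smooth counting functions of \eqref{eq:siegel} and \eqref{eq:A}, respectively, by
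\begin{align}\label{eq:n}
\nn(v)=\frac12+\sum_{j=1}^N\frac{\sinh v}{\cosh v+\cosh\sigma_j},\qquad
\nn(v)=\frac{m+n}2+\frac12\sum_{j=m}^n\tanh\frac{v-x_j}2 .
\end{align}
In the notation of~\cite{Yu}, the first one is $\frac12+Nm_N(v+\mathrm i\pi)$. Both are increasing on $\R$. The \emph{quantile} $U_p$ is the solution of $\nn(U_p)=p$. We set $U_p=\pm\infty$ when $p$ is above or below the range of $\nn$.

Choose labels $k=k_N\le N$ with $k\to\infty$, and constants $c_N$ such that $U_k(0)-c_N$ is bounded. Let $\sigma_{k+i}$ be driven by $W_i$, and put
\begin{align}\label{eq:recentre}
x^N_i(\tau)=\sigma_{k+i}(\tau)-c_N-(k-1+a)\tau,\qquad u^N(p)=U_{k+p}(0)-c_N,
\end{align}
with $x_i^N=+\infty$ for $k+i>N$. A pointwise limit $u:\R\to[-\infty,\infty]$ of $u^N$ is called a \emph{profile}, and we write $J_u=\{p:u(p)\in\R\}$.

\begin{theorem}\label{thm:main}
Let $a,\beta>0$, with arbitrary initial data.
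\begin{enumerate}
\item Every subsequence of $u^N$ has a further subsequence converging to a profile.
\item If $u^N\to u$, then for each integer $i\in J_u$,
\[
x_i^N\to X_i^u\quad\text{in probability, locally uniformly in }\tau\in(0,\infty).
\]
The other coordinates tend to $\pm\infty$. The limit depends only on $u$, $\beta$ and $W$. It solves \eqref{eq:A} on $(0,\infty)$ with labels in $J_u\cap\Z$.
\item The law of $X^u$ determines $u$. Hence $x^N$ converges in law if and only if $u^N$ converges.
\end{enumerate}
The same statements hold, with the same limits, when $x^N$ solves \eqref{eq:A} on a finite interval of labels containing $0$, and $u^N(p)=U_p(0)$ with $u^N(0)$ bounded.
\end{theorem}

We do not claim uniqueness for the infinite equation itself; see~\cite{AM} for its failure when $\beta=2$. Two profiles are distinguished. Let $X$ be the limit for $u\equiv0$. Let $Y$ be the limit for $u(p)=-\log(\frac12-p)$, $J_u=(-\infty,\frac12)$.

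\begin{corollary}\label{cor:universal}
The following hold.
\begin{enumerate}
\item (Bulk.) Let $c_N=U_k(0)$. Then $x^N\to X$ if and only if $\nn'(U_k)\to\infty$ at time $0$.
\item (Edge.) Let $k=N$ and $c_N=\log\sum_j2\cosh\sigma_j(0)$. Then $x^N\to Y$ if and only if $\cosh\sigma_N(0)/\sum_j\cosh\sigma_j(0)\to0$.
\end{enumerate}
If $\sigma_N(0)$ is bounded, the first condition holds whenever $N-k\to\infty$, and the second always holds.
\end{corollary}

The next theorem describes the two ends of the crossover. Normalize $\Sine$~\cite{VV} to have unit intensity, and let $(\gamma_i)_{i\in\Z}$ be its gaps under the Palm measure.

\begin{theorem}\label{thm:ends}
The gaps $G_i(\tau)=X_{i+1}(\tau)-X_i(\tau)$ form a stationary ergodic sequence with mean $\tau$.
\begin{enumerate}
\item As $\tau\to0$, the sequence $(G_i(\tau)/\tau)_i$ converges in law to $(\gamma_i)_i$.
\item For every profile $u$ and integers $i,i+1\in J_u$, we have $X^u_{i+1}-X^u_i\ge G_i$. The random variables
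\[
X^u_{i+1}(\tau)-X^u_i(\tau)-\tau-W_{i+1}(\tau)+W_i(\tau),\qquad\tau\ge1,
\]
form a tight family.
\end{enumerate}
\end{theorem}

Part (1) is deduced from a universality result for the finite system. Write $g_i=\sigma_{i+1}-\sigma_i$.

\begin{theorem}\label{thm:sine}
Suppose that $\tau=\tau_N\to0$, that $k\tau\to\infty$, and that $\tau\,\nn'(U_k)\to\infty$, with $\nn'(U_k)$ evaluated at time $0$. Then for every bounded Lipschitz function $f$ on $\R^r$,
\begin{align}\label{eq:sine}
\tau\sum_{0\le i<1/\tau}\E f\Big(\frac{g_{k+i}(\tau)}\tau,\dots,\frac{g_{k+i+r-1}(\tau)}\tau\Big)\to\E f(\gamma_1,\dots,\gamma_r).
\end{align}
The same holds for \eqref{eq:A}, with $k=0$ and without the condition on $k\tau$.
\end{theorem}

For bounded initial data, Theorem~\ref{thm:sine} covers all times $1\ll t\ll N$ and all labels with $\min(k,N-k)\gg N/t$.

Two estimates on the quantiles underlie these results. The first is a rigidity bound valid at all times.

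\begin{theorem}\label{thm:rigid}
For \eqref{eq:siegel} and for finite systems \eqref{eq:A}, for all initial data, all $p$ in the range of $\nn$, and all $T,\lambda>0$,
\[
\Prob\Big[\sup_{\tau\le T}|U_p(\tau)-U_p(0)-p\tau|>CT+\lambda\sqrt T\Big]\le2e^{-\beta\lambda^2/4}.
\]
\end{theorem}

In the second, a system with labels $[m,n]$ is extended by $x_i=-\infty$ for $i<m$ and $x_i=+\infty$ for $i>n$.

\begin{theorem}\label{thm:stable}
Let $x,y$ be finite systems \eqref{eq:A} driven by the same $W$, possibly with different sets of labels. Suppose that $x(0)\le y(0)$ coordinatewise, and that $U_p$ is finite for both. Then
\[
e^{-C\tau}\big(U_p(y(\tau))-U_p(x(\tau))\big)
\]
is a nonnegative supermartingale.
\end{theorem}

As an example, take $a=1$ and start all particles at the origin, so that $\nn(v)=\frac12+N\tanh\frac v2$. For $k/N\to\theta\in(0,1)$ and every $\beta>0$,
\[
\sigma_{k+i}(\tau)-k\tau-\log\tfrac{1+\theta}{1-\theta}\to X_i(\tau),\qquad
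\sigma_{N+i}(\tau)-N\tau-\log2N\to Y_i(\tau).
\]
For $\beta=2$, the process $Y$ is Ahn's line ensemble~\cite{Ahn}, up to relabelling and a deterministic shift.

\subsection{Organization of this paper}
Section~\ref{sec:pre} introduces the configuration space and two comparison principles. Section~\ref{sec:apriori} derives the equation for the quantiles and proves Theorems~\ref{thm:rigid} and~\ref{thm:stable}. It also shows that the wall can be removed after any positive time.

Section~\ref{sec:limits} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:universal}. The difficulty is that two initial configurations with the same profile need not be close. We show that they become close after a short time, and then apply Theorem~\ref{thm:stable}.

Section~\ref{sec:ends} proves Theorems~\ref{thm:sine} and~\ref{thm:ends}. Three lemmas are proved in the appendix.

\section{Notation and preliminaries}\label{sec:pre}
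Put $\nu=1/\beta$, $h(v)=(1+e^{-v})^{-1}$ and $\chi=h'=\frac14\cosh^{-2}\frac v2$. Then $\int\chi=1$, and
\begin{align}\label{eq:chi}
|\chi'|,|\chi''|\le\chi,\qquad \tfrac14e^{-|v|}\le\chi(v)\le e^{-|v|},\qquad h(-|v|)\le2\chi(v).
\end{align}

We use the following existence theorem~\cite{CL}, \cite[Sections 2--4]{Lep}. Consider a Brownian motion in a polyhedral cone with drift $-\nabla\sum_\alpha\phi_\alpha(\alpha\cdot x)$. Suppose that each $\phi_\alpha$ is convex and $C^1$ on $(0,\infty)$, with $\phi_\alpha(0+)=\infty$. Then there is a unique strong solution from every point of the closed cone, with no boundary local time. It lies in the open cone for almost all times, and each term of the drift is locally integrable in time. This covers all finite systems below, for every $\beta>0$.

\subsection{Configurations and profiles}
For a nondecreasing sequence $x\in[-\infty,\infty]^\Z$, put $F_x(v)=\frac12+\sup\{j:x_j\le v\}$. Let $\XX$ be the set of $x$ with $F_x\in L^1(\chi)$, equipped with the metric
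\[
\dist(x,y)=\int\chi\,|F_x-F_y|=\sum_j|h(x_j)-h(y_j)|.
\]
This space is complete, and convergence in $\dist$ implies convergence of each coordinate. We call $x$ \emph{finite} if it has finitely many real entries. Define
\[
\nn_x=\chi*F_x,\qquad \varrho_x(v)=\nn_x'(v)=\sum_j\chi(v-x_j),\qquad U_p(x)=\nn_x^{-1}(p).
\]
For finite $x$ this agrees with \eqref{eq:n}. An integer $i$ lies in the range of $\nn_x$ exactly when $x_i$ is real. Both $|\nn_x(v)-\nn_y(v)|$ and $|\varrho_x(v)-\varrho_y(v)|$ are at most $e^{|v|}\dist(x,y)$. In particular $U_p$ is continuous wherever it is finite.

We regard Siegel Brownian motion as a finite configuration by adding the \emph{mirror particles} $\sigma_{1-j}=-\sigma_j$. Its function $\chi*F$ is then the first function in \eqref{eq:n}. We extend \eqref{eq:recentre} to the mirror labels, so that $x^N(\tau)\in\XX$ and $u^N(p)=U_p(x^N(0))$. A sequence $x^N$ of either kind in Theorem~\ref{thm:main} is called an \emph{approximating sequence}.

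For any nondecreasing $F\in L^1(\chi)$, with $\nn=\chi*F$ and $\varrho=\nn'$, \eqref{eq:chi} gives $|\varrho'|\le\varrho$. Hence
\begin{align}\label{eq:harnack}
\varrho(v)(1-e^{-|w-v|})\le|\nn(w)-\nn(v)|\le\varrho(v)(e^{|w-v|}-1).
\end{align}
Also
\begin{align}\label{eq:Fn}
|\nn(v)-F(v)|\le\int\chi(v-w)|F(w)-F(v)|\,\dd w=\int h(-|v-w|)\,\dd F(w)\le2\varrho(v).
\end{align}
Since $F_x$ takes values in $\Z+\frac12$, it follows that
\begin{align}\label{eq:lower}
\varrho_x(U_i(x))\ge\tfrac14\quad\text{for every integer $i$ in the range of $\nn_x$.}
\end{align}

When $x_0$ and $y_0$ are real, put
\[
\Delta(x,y)=U_0(x\vee y)-U_0(x\wedge y).
\]
Suppose that $x\le y$, and write $v=U_0(y)$. Then $\nn_x(v)=\int\chi(v-w)(F_x-F_y)(w)\,\dd w$ is within a factor $e^{|v|}$ of $\dist(x,y)$. By \eqref{eq:harnack} and \eqref{eq:lower},
\begin{align}\label{eq:convert}
\tfrac14e^{-|v|}(1-e^{-\Delta(x,y)})\le\dist(x,y)\le e^{|v|}\varrho_x(U_0(x))\,(e^{\Delta(x,y)}-1).
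\end{align}

The next lemma recovers $F$ from $\chi*F$.

\begin{lemma}\label{lem:deconv}
Let $F_m\in L^1(\chi)$ be nondecreasing, and suppose that $\chi*F_m$ converges pointwise to a finite function $\phi$. There are a nondecreasing $F\in L^1(\chi)$ and constants $c_\pm\ge0$, determined by $\phi$, such that
\begin{align}\label{eq:rep}
\phi(v)=\chi*F(v)+c_+e^v-c_-e^{-v},\qquad c_\pm=\lim_{v\to\pm\infty}e^{-|v|}|\phi(v)|.
\end{align}
The functions $F_m$ are locally uniformly bounded and converge to $F$ almost everywhere. Moreover,
\[
\chi|F_m|\,\dd v\to\chi|F|\,\dd v+c_+\delta_{+\infty}+c_-\delta_{-\infty}\quad\text{weakly on }[-\infty,\infty].
\]
\end{lemma}
See Appendix~\ref{pf:deconv} for the proof.

\begin{lemma}\label{lem:profile}
Part (1) of Theorem~\ref{thm:main} holds. If $u^N\to u$, exactly one of the following occurs at time $0$.
\begin{enumerate}
\item $\varrho_{x^N}(U_0)\to\infty$, and $u$ is constant.
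\item $\nn_{x^N}$ converges locally uniformly to a strictly increasing function $\phi$. The range of $\phi$ is $J_u$, and $u=\phi^{-1}$ there.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\varrho(U_0)\to\infty$ along a subsequence, \eqref{eq:harnack} gives $u^N(p)-u^N(0)\to0$ for all $p$. If $\varrho(U_0)$ is bounded along a subsequence, then by \eqref{eq:lower} the derivatives $\varrho$ are locally bounded above and below. A further subsequence of $\nn$ then converges to a strictly increasing function, and the inverses converge as well. The two cases give different limits, and in the second $u$ determines $\phi$.
\end{proof}

By Lemma~\ref{lem:deconv}, a nonconstant profile is thus specified by a configuration in $\XX$ and two masses $c_\pm$ at infinity. At the edge $c_+=0$, and these are equivalent to the parameters used in~\cite{AM}.

\subsection{Comparison principles}
\begin{lemma}\label{lem:order}
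Let $x$ and $y$ be finite solutions of \eqref{eq:A} with the same noise, where $y$ may have an additional nonnegative drift. If $x\le y$ at some time, then $x\le y$ at all later times.
\end{lemma}
\begin{proof}
Consider the maximum of $x_i-y_i$ over labels that are real in both systems. It is absolutely continuous. Let $i$ attain it, at a time with no collision. If $j$ is real in both systems, then $x_i-x_j\ge y_i-y_j$, and so $\bb(x_i-x_j)\le\bb(y_i-y_j)$. The last inequality also holds if $x_j=-\infty$ or $y_j=+\infty$, because $\bb(\pm\infty)=0$. Hence the maximum is nonincreasing.
\end{proof}

\begin{lemma}\label{lem:gaps}
Let $b(v)=\frac12\coth\frac v2$ or $b(v)=1/v$. Suppose that the ordered systems $x$ and $y$ satisfy, for $1\le i\le n$,
\[
\dd x_i=\Big(\sum_{j\ne i}b(x_i-x_j)+f_i\Big)\dd\tau+\dd W_i,\qquad
\dd y_i=\sum_{j\ne i}b(y_i-y_j)\,\dd\tau+\dd W_i,
\]
with $f_i$ locally integrable. Put $e_i=(x_{i+1}-x_i)-(y_{i+1}-y_i)$. Then for almost every time,
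\begin{align}\label{eq:diss}
\frac{\dd}{\dd\tau}\sum_ie_i^+\le\sum_i(f_{i+1}-f_i)^+-\sum_{i:\,e_i>0}\ \sum_{l:\,e_l<0}A_{il}\,e_l^-,
\end{align}
where $A_{il}\ge0$ for $i\ne l$.

For $b(v)=1/v$ we have $A_{il}\ge Re_i^+/L^3$ in the following situation: the distinct gaps $i$ and $l$ lie in one block of $R$ consecutive gaps, and this block together with the two adjacent blocks of $R$ gaps has length at most $L$ in both systems.
\end{lemma}
See Appendix~\ref{pf:gaps} for the proof. Consider a set of consecutive particles of \eqref{eq:A}, or of consecutive particles $\sigma_i$ with $i\ge1$. The remaining particles, the mirror particles and the wall contribute a drift $f_i$ that is nonincreasing in $i$. By \eqref{eq:diss}, they can only make the gaps smaller.

\section{An a priori bound}\label{sec:apriori}
\subsection{The equation for the quantiles}
For a finite configuration, write $\chi_j=\chi(v-x_j)$ and $Q=\sum_j\chi_j^2$. Primes denote derivatives in $v$. At $v=U_p$, define
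\[
q_j=\frac{\chi_j}\varrho,\qquad
D_p=\Big(\frac12-\nu\Big)\frac{\varrho'}\varrho+\nu\Big(\frac{Q'}{\varrho^2}-\frac{Q\varrho'}{\varrho^3}\Big).
\]
The numbers $q_j$ are nonnegative and sum to one.

\begin{lemma}\label{lem:ito}
If $x$ is a finite solution of \eqref{eq:A} with additional drifts $f_j$, then
\begin{align}\label{eq:itoA}
\dd U_p(x)=\Big(p+D_p(x)+\sum_jq_jf_j\Big)\dd\tau+\sum_jq_j\,\dd W_j .
\end{align}
For the recentred Siegel Brownian motion,
\begin{align}\label{eq:itoS}
\dd U_p(x^N)=\big(p+D_p(x^N)+E_p\big)\dd\tau+\dd M_p .
\end{align}
Here $M_p$ is a martingale with $\dd\langle M_p\rangle\le2\nu\,\dd\tau$. We have $|E_p|\le C$ and $|E_0|\le Ce^{-U_k}$, where $U_k>0$ is the quantile before recentring.
\end{lemma}
\begin{proof}
The quantile is a smooth function of the real entries. Implicit differentiation gives
\begin{align}\label{eq:implicit}
\partial_jU_p=q_j,\qquad
\sum_j\partial_j^2U_p=-\frac{\varrho'}\varrho+\frac{Q'}{\varrho^2}-\frac{Q\varrho'}{\varrho^3}.
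\end{align}
Put $t_j=\tanh\frac{v-x_j}2$. Then $\chi_j=\frac14(1-t_j^2)$, $\chi_j'=-t_j\chi_j$, and $(t_j-t_i)\coth\frac{x_i-x_j}2=1-t_it_j$. Therefore
\[
\frac12\sum_{i<j}(\chi_i-\chi_j)\coth\frac{x_i-x_j}2
=\frac18\sum_{i<j}(t_i+t_j)(1-t_it_j)
=\frac12\sum_{i\ne j}t_i\chi_j
=\frac\varrho2\sum_it_i+\frac{\varrho'}2 .
\]
By \eqref{eq:n}, the drift of \eqref{eq:A} thus contributes $p+\varrho'/(2\varrho)$. It\^o's formula gives \eqref{eq:itoA}.

For Siegel Brownian motion, first work without recentring. The drift of $\sigma_i$ is $\frac12\sum_{j\ne i}\coth\frac{\sigma_i-\sigma_j}2$, summed over all $2N$ particles, plus $(a-\frac12)\coth\sigma_i$. For $1\le j\le N$ put $\chi_j^\pm=\chi(v\pm\sigma_j)$. Then
\[
\chi_j^--\chi_j^+=\frac{\sinh v\sinh\sigma_j}{(\cosh v+\cosh\sigma_j)^2},\qquad
\chi_j^-+\chi_j^+=\frac{1+\cosh v\cosh\sigma_j}{(\cosh v+\cosh\sigma_j)^2}.
\]
The derivative of the quantile in $\sigma_j$ is $(\chi_j^--\chi_j^+)/\varrho$, which gives the bound on $\langle M_p\rangle$. In the second formula of \eqref{eq:implicit}, $Q$ is replaced by $Q-2P$, where $P=\sum_j\chi_j^-\chi_j^+$.

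The drift contributes $k+p-\frac12+\varrho'/(2\varrho)+(a-\frac12)\omega$ to $\dd U_{k+p}$, where
\[
\omega=\varrho^{-1}\sum_j(\chi_j^--\chi_j^+)\coth\sigma_j .
\]
This is a weighted average of the numbers $\sinh v\cosh\sigma_j/(1+\cosh v\cosh\sigma_j)$. It therefore lies between $\tanh\frac v2$ and $\tanh v$. After subtracting $k-1+a$ we obtain \eqref{eq:itoS} with
\[
E_p=\Big(a-\frac12\Big)(\omega-1)-\frac{2\nu}\varrho\Big(\frac P\varrho\Big)'.
\]
By \eqref{eq:chi}, $|(P/\varrho)'|\le3P/\varrho$ and $P\le\min(\varrho^2,e^{-|v|}\varrho)$. Together with \eqref{eq:lower}, this gives both bounds on $E_p$.
\end{proof}

\begin{lemma}\label{lem:lip}
We have $|D_p|\le C$. If $x\le y$ are finite configurations and $U_p$ is finite for both, then
\[
|D_p(y)-D_p(x)|\le C\big(U_p(y)-U_p(x)\big).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:chi}, $|\varrho'|,|\varrho''|\le\varrho$ and $Q,|Q'|,|Q''|\le4\varrho^2$. This bounds $D_p$, and also the $v$-derivative of the expression defining it.

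At fixed $v$, the $x_j$-derivatives of $\varrho$ and $\varrho'$ are bounded by $\chi_j=q_j\varrho$. Those of $Q$ and $Q'$ are bounded by $4\chi_j^2\le4q_j\varrho^2$. Since $\partial_jU_p=q_j$, the chain rule gives
\[
|\partial_jD_p|\le Cq_j=C\,\partial_jU_p .
\]
If $x$ and $y$ have the same real labels, integrate this along the segment from $x$ to $y$. Otherwise, take the smallest interval of labels containing the real labels of both. Replace the infinite entries in it by $\pm L$, and let $L\to\infty$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:rigid} and~\ref{thm:stable}}
\begin{proof}
By Lemmas~\ref{lem:ito} and~\ref{lem:lip}, $U_p-p\tau$ has drift bounded by $C$. Its martingale part has quadratic variation at most $2\nu\tau$. The exponential martingale inequality proves Theorem~\ref{thm:rigid}.

In Theorem~\ref{thm:stable}, Lemma~\ref{lem:order} keeps $x\le y$. So $U_p(y)-U_p(x)$ is nonnegative. Its drift is $D_p(y)-D_p(x)$, which is at most $C(U_p(y)-U_p(x))$ by Lemma~\ref{lem:lip}.
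\end{proof}

\begin{corollary}\label{cor:tight}
Fix $0<\tau_0<T$. The random variables $\sup_{\tau_0\le\tau\le T}\varrho(U_p(\tau))$ are tight, uniformly over all systems, initial data and $p$ in Theorem~\ref{thm:rigid}.
\end{corollary}
\begin{proof}
Since $U_{p+L}(0)\ge U_p(0)$, Theorem~\ref{thm:rigid} shows that $U_{p+L}-U_p\ge1$ on $[\tau_0,T]$, with probability tending to one as $L\to\infty$. This is trivially true if $U_{p+L}=\infty$. On this event \eqref{eq:harnack} gives $\varrho(U_p)\le2L$.
\end{proof}

\begin{corollary}\label{cor:stable}
Let $x^m,y^m$ be finite solutions of \eqref{eq:A} with the same noise, started at times $\ep_m\le\tau_0/2$, possibly from random data. Suppose that at time $\ep_m$, $U_0(x^m)$ is tight and $\Delta(x^m,y^m)\to0$ in probability. Then
\[
\sup_{\tau_0\le\tau\le T}\dist(x^m,y^m)\to0\quad\text{in probability}.
\]
\end{corollary}
\begin{proof}
Let $z^-$ and $z^+$ be the solutions started from $x^m\wedge y^m$ and $x^m\vee y^m$. They enclose both $x^m$ and $y^m$, so $\dist(x^m,y^m)\le\dist(z^-,z^+)$. Theorem~\ref{thm:stable} and the maximal inequality give $\sup_{\tau\le T}\Delta(z^-,z^+)\to0$ in probability. Now apply \eqref{eq:convert}, using Theorem~\ref{thm:rigid} and Corollary~\ref{cor:tight} for the two prefactors.
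\end{proof}

\subsection{Removing the wall}
\begin{lemma}\label{lem:wall}
Let $x^N$ be as in \eqref{eq:recentre}, and fix $\ep>0$. Let $z^N$ solve \eqref{eq:A} from time $\ep$, starting from $x^N(\ep)$ with the mirror particles moved to $-\infty$. Then, in probability,
\[
\dist(x^N(\ep),z^N(\ep))\to0,\qquad\sup_{2\ep\le\tau\le T}\dist(x^N,z^N)\to0 .
\]
\end{lemma}
\begin{proof}
At time $\ep$ we have
\[
\dist(x^N,z^N)\le e^{-c_N-(k-1+a)\ep}\sum_{j=1}^Ne^{-\sigma_j}.
\]
Before recentring, the sum is at most $2\varrho(0)=2\varrho(U_{1/2})$, so it is tight by Corollary~\ref{cor:tight}. Since $c_N$ is bounded below and $k\to\infty$, the first claim follows. By \eqref{eq:convert}, also $\Delta(x^N(\ep),z^N(\ep))\to0$.

The particles of $x^N$ that are not mirror particles solve \eqref{eq:A} with the additional drift
\[
a(\coth\sigma_i-1)+\sum_{1\le j\le N,\ j\ne i}\bb(\sigma_i+\sigma_j)\ge0 .
\]
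So $z^N\le x^N$ by Lemma~\ref{lem:order}. By Lemmas~\ref{lem:ito} and~\ref{lem:lip}, the nonnegative process $\Delta=U_0(x^N)-U_0(z^N)$ has drift at most $C\Delta+Ce^{-U_k}$. Therefore
\[
e^{-C\tau}\Delta(\tau)+C\,\E\Big[\int_\tau^Te^{-U_k(s)}\,\dd s\,\Big|\,\mathcal F_\tau\Big]
\]
is a nonnegative supermartingale. Its value at time $\ep$ tends to zero in probability, because $U_k>0$ and $U_k(s)\to\infty$ by Theorem~\ref{thm:rigid}. The maximal inequality, \eqref{eq:convert} and Corollary~\ref{cor:tight} give the second claim.
\end{proof}

\section{The local limits}\label{sec:limits}
\subsection{The short time profile}
By Theorem~\ref{thm:rigid}, at a small time $\ep$ the quantiles are close to $u(p)+p\ep$. The following deterministic lemma shows that this information determines the configuration up to a small error in $\Delta$.

\begin{lemma}\label{lem:entrance}
Let $u$ be a profile and $\ep_m\to0$. Suppose that each of two sequences $x^m,y^m\in\XX$ satisfies
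\begin{align}\label{eq:entrance}
U_p\to u(p),\qquad U_{\lambda/\ep_m}-u(\lambda/\ep_m)\to\lambda .
\end{align}
Here $p$ is any rational in $J_u$, and $\lambda$ is any rational such that $\lambda/\ep_m\in J_u$ for large $m$. If $\dist(\hat x^m,x^m)\to0$ and $\dist(\hat y^m,y^m)\to0$, then $\Delta(\hat x^m,\hat y^m)\to0$.
\end{lemma}
\begin{proof}
Write $\ep=\ep_m$. Let $F_m$ and $\nn_m$ denote the counting functions of either $x^m$ or $y^m$.

Suppose first that $u$ is constant, say $u\equiv0$. By \eqref{eq:entrance} and monotonicity, $\ep\nn_m(v)\to v$. In Lemma~\ref{lem:deconv} the limit is $F(v)=v$, with $c_\pm=0$. Hence $\ep F_m\to v$ in $L^1(\chi)$. The same then holds for $\hat x^m\vee\hat y^m$ and $\hat x^m\wedge\hat y^m$. For both of these $\ep\nn(v)\to v$, and so $U_0\to0$.

Now let $u=\phi^{-1}$ as in Lemma~\ref{lem:profile}, so that $\nn_m\to\phi$. It suffices to show that $\dist(x^m,y^m)\to0$. Indeed, the functions $\nn$ of $\hat x^m\vee\hat y^m$ and $\hat x^m\wedge\hat y^m$ then both converge to $\phi$, and both quantiles $U_0$ converge to $u(0)$.

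By Lemma~\ref{lem:deconv}, the two counting functions converge to the same $F$ in $L^1_{\rm loc}$. We must control the tails. We treat the left one, the right one being symmetric. We know that
\begin{align}\label{eq:tail}
\int_{-\infty}^{-A}\chi|F_m|\to c_-+\int_{-\infty}^{-A}\chi|F|,
\end{align}
so there is nothing to prove if $c_-=0$.

If $c_->0$, we locate the escaping mass. By \eqref{eq:rep}, $\phi(v)\sim-c_-e^{-v}$ as $v\to-\infty$. So for rational $\lambda>0$, \eqref{eq:entrance} gives
\[
U_{-\lambda/\ep}-\log\ep\to\log(c_-/\lambda)-\lambda .
\]
Equivalently, $\ep\nn_m(\log\ep+w)\to-\lambda(w)$, where $\lambda(w)e^{\lambda(w)}=c_-e^{-w}$.

The function $\lambda$ grows at most linearly. Lemma~\ref{lem:deconv} therefore gives
\[
\ep F_m(\log\ep+\cdot)\to-\Lambda\quad\text{in }L^1_{\rm loc},\qquad\chi*\Lambda=\lambda,
\]
with the same $\Lambda$ for both sequences. We have $\Lambda\ge0$ because $F_m(0)$ is bounded. As $v\to\infty$, $e^v\chi(v-w)$ increases to $e^w$. Hence
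\[
\int e^w\Lambda(w)\,\dd w=\lim_{v\to\infty}e^v\lambda(v)=c_- .
\]

On the window $|v-\log\ep|\le B$, the integral of $\chi|F_{x^m}-F_{y^m}|$ thus tends to zero, while the integral of $\chi|F_m|$ tends to $\int_{-B}^Be^w\Lambda$. By \eqref{eq:tail}, the integral of $\chi|F_m|$ over the rest of $(-\infty,-A]$ tends to
\[
\int_{-\infty}^{-A}\chi|F|+\int_{|w|>B}e^w\Lambda(w)\,\dd w .
\]
This is arbitrarily small for large $A$ and $B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
\emph{Convergence.} Let $x^N$ and $\tilde x^N$ be approximating sequences with the same profile $u$. Define $z^N$ and $\tilde z^N$ as in Lemma~\ref{lem:wall}. For solutions of \eqref{eq:A}, simply take $z^N=x^N$.

Choose $\ep_N\to0$ so slowly that two properties hold for both sequences. First, the conclusions of Lemma~\ref{lem:wall} remain valid with $\ep=\ep_N$. Second, $u^N(\lambda/\ep_N)-u(\lambda/\ep_N)\to0$ for each $\lambda$ in Lemma~\ref{lem:entrance}. A diagonal argument provides such a choice.

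By Theorem~\ref{thm:rigid}, the configurations $x^N(\ep_N)$ and $\tilde x^N(\ep_N)$ satisfy \eqref{eq:entrance} in probability. Every subsequence has a further subsequence along which these countably many limits hold almost surely. Lemma~\ref{lem:entrance} thus gives $\Delta(z^N(\ep_N),\tilde z^N(\ep_N))\to0$ in probability. Corollary~\ref{cor:stable} and Lemma~\ref{lem:wall} now yield
\[
\sup_{\tau_0\le\tau\le T}\dist(x^N(\tau),\tilde x^N(\tau))\to0\quad\text{in probability, for all }0<\tau_0<T .
\]
Applied to two subsequences of $x^N$, this shows that $x^N$ is Cauchy in probability in $C([\tau_0,T];\XX)$. It also shows that the limit $X^u$ is the same for all approximating sequences with profile $u$.

\emph{Recovering the profile.} For $p\in J_u$, the quantiles $U_p(x^N)$ are tight in the supremum norm on $[\tau_0,T]$. So $p$ lies in the range of $\nn_{X^u}$, and $U_p(x^N)\to U_p(X^u)$. For $p\notin J_u$ the quantiles tend to $\pm\infty$, and $p$ is outside that range. Thus $X_i^u$ is real exactly when $i\in J_u$.

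Passing to the limit in Theorem~\ref{thm:rigid} shows that $U_p(X^u(\tau))\to u(p)$ in probability as $\tau\downarrow0$. Hence the law of $X^u$ determines $u$. Together with part (1), proved in Lemma~\ref{lem:profile}, this gives part (3).

\emph{The infinite equation.} We may assume that $x^N$ solves \eqref{eq:A}, since we can run \eqref{eq:A} from the same initial configurations. Let $y^n$ solve \eqref{eq:A} from time $\tau_0/2$, starting from the entries of $X^u(\tau_0/2)$ with labels in $[-n,n]$. At that time both $x^n$ and $y^n$ converge to $X^u$ in $\XX$. By Corollary~\ref{cor:stable}, $y^n\to X^u$ in probability in $C([\tau_0,T];\XX)$.

By Lemma~\ref{lem:gaps}, the gaps of $y^n$ decrease with $n$. For an integer $i\in J_u$, the two sums
\[
S_n^-=\sum_{j<i}\bb(y^n_i-y^n_j),\qquad S_n^+=\sum_{j>i}\bb(y^n_j-y^n_i)
\]
therefore increase to the corresponding sums for $X^u$. It remains to show that their integrals over $[\tau_0,T]$ are tight. Monotone convergence then passes \eqref{eq:A} to the limit.

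Let $\hat y^n$ be $y^n$ with the labels below $i$ moved to $-\infty$. It solves \eqref{eq:A} with additional drifts $f_j\ge0$, and $f_i=S_n^-$. The processes $U_i(\hat y^n)$ and $q_i(\hat y^n)$ converge uniformly, and the limit of $q_i$ is positive and continuous. So \eqref{eq:itoA} shows that $\int S_n^-$ is tight. The equation for $y_i^n$ then shows that $\int S_n^+$ is tight.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:universal}}
\begin{proof}
All quantities here are taken at time $0$. The bulk statement follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:profile}.

For the edge, put $Z=\sum_j\cosh\sigma_j$, so that $c_N=\log2Z\to\infty$. We have
\begin{align}\label{eq:top}
N+\frac12-\nn(v)=\sum_j\frac{e^{-v}+\cosh\sigma_j}{\cosh v+\cosh\sigma_j}.
\end{align}
At $v=U_N$ this sum equals $\frac12$. That forces $\cosh\sigma_j\le\cosh v$ for all $j$, and then $Z\le\cosh U_N\le4Z$. So $U_N-c_N$ is bounded.

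If $\cosh\sigma_N/Z\to0$, then \eqref{eq:top} at $v=c_N+w$ tends to $e^{-w}$. Thus $\phi(w)=\frac12-e^{-w}$, which is the profile of $Y$. Conversely, for this $\phi$, Lemma~\ref{lem:deconv} gives $F\equiv\frac12$. Hence $\sigma_N-c_N\to-\infty$.

Finally, suppose that $\sigma_N\le M$. Comparing the formula for $\chi_j^-+\chi_j^+$ with \eqref{eq:top}, term by term, gives
\[
\nn'(U_k)\ge\frac{N+\frac12-k}{2(1+\cosh M)} .
\]
Also $\cosh\sigma_N/Z\le\cosh M/N$.
\end{proof}

\section{The two ends of the crossover}\label{sec:ends}
\subsection{The reference ensemble}
Let $\zeta$ be the Dyson Brownian motion
\begin{align}\label{eq:flat}
\dd\zeta_i=\sum_{j\ne i}\frac{\dd s}{\zeta_i-\zeta_j}+\dd W_i,\qquad1\le i\le n,
\end{align}
started at the origin. We use three known facts, valid for all $\beta>0$.
\begin{itemize}
\item At time $s$ its density is proportional to $\prod_{i<j}|\zeta_i-\zeta_j|^\beta e^{-\beta|\zeta|^2/4s}$~\cite{RV}.
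\item The empirical measure of $\zeta/\sqrt{ns}$ converges in probability to the semicircle law on $[-2,2]$~\cite{AGZ}.
\item Let $\ell=\pi\sqrt{s/n}$, the spacing at the centre. For $|\theta|<2$, the points $\frac{\sqrt{4-\theta^2}}{2\ell}(\zeta_i-\theta\sqrt{ns})$ converge in law to $\Sine$, which is simple and stationary~\cite{VV}.
\end{itemize}

\begin{lemma}\label{lem:palm}
For bounded Lipschitz $f$, put $f_i=f\big(\frac{\zeta_{i+1}-\zeta_i}\ell,\dots,\frac{\zeta_{i+r}-\zeta_{i+r-1}}\ell\big)$. Then
\[
\lim_{\ep\to0}\limsup_{n\to\infty}\Big|\frac1{\ep n}\sum_{|i-n/2|\le\ep n/2}\E f_i-\E f(\gamma_1,\dots,\gamma_r)\Big|=0 .
\]
\end{lemma}
See Appendix~\ref{pf:palm} for the proof.

\subsection{Proof of Theorem~\ref{thm:sine}}
\begin{proof}
Use the recentred system $x=x^N$ with $U_0(x(0))=0$. Terms $o(1)$ tend to zero in probability as $N\to\infty$, with all other parameters fixed.

\emph{Step 1: a law of large numbers.} By the hypothesis and \eqref{eq:harnack}, $u^N(\lambda/\tau)\to0$ for every $\lambda\in\R$. Theorem~\ref{thm:rigid} gives
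\[
\sup_{s\le\tau}|U_{\lambda/\tau}(x(s))-\lambda s/\tau|=o(1).
\]
Pass to subsequences along which this holds almost surely for rational $\lambda$. For any $s=s_N\in[\tau/2,\tau]$ we then have $s\,\nn_{x(s)}(v)\to v$. By Lemma~\ref{lem:deconv}, $sF_{x(s)}(v)\to v$, locally uniformly. Hence
\begin{align}\label{eq:lln}
\sup_{\tau/2\le s\le\tau}\ \max_{|i|\le2/\tau}|x_i(s)-is|=o(1).
\end{align}
None of these is a mirror particle, because $k\tau\to\infty$.

\emph{Step 2: the coupling.} Fix $\ep,\alpha\in(0,\frac1{10})$, and fix $\delta>0$ with $\delta^2<\alpha$ and $\delta^{-2}$ an integer. Put $R=\lfloor\delta^3/\tau\rfloor$ and $n=\delta^{-2}R+1$, so that $n\tau\to\delta$. Take any window of $n$ consecutive labels in $[-2/\tau,2/\tau]$. Split its gaps into $\delta^{-2}$ blocks of $R$ gaps.

On the time interval $I=[(1-\delta^2)\tau,\tau]$, run \eqref{eq:flat} with the Brownian motions of this window. Start it from an independent sample of the Gaussian ensemble with central spacing $\tau$. Throughout $I$, $\zeta$ is then a Gaussian ensemble with central spacing between $\tau$ and $(1+C\delta)\tau$.

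Apply Lemma~\ref{lem:gaps} to the window of $x$ and to $\zeta$, with $b(v)=1/v$. Put $V=\sum e_i^+$. The additional drift of $x_i$ is a term that is nonincreasing in $i$, plus $\sum_j\kappa(x_i-x_j)$. Here $j$ runs over the window, and $\kappa(v)=\frac12\coth\frac v2-\frac1v$ satisfies $0\le\kappa'\le\frac1{12}$. By \eqref{eq:lln}, the window has length at most $\delta+o(1)$. Therefore
\begin{align}\label{eq:source}
V\le\delta+o(1)\ \text{ on }I,\qquad\int_I\sum_i(f_{i+1}-f_i)^+\,\dd s\le\delta^4+o(1).
\end{align}

\emph{Step 3: cancellation of discrepancies.} Call a block \emph{inner} if it and its two neighbours avoid the first and last $\alpha n$ labels of the window. By \eqref{eq:lln}, every block has $x$-length at most $\delta^3+o(1)$, uniformly on $I$.

Call a time \emph{good} if every inner block and its neighbours have $\zeta$-length between $\delta^3-o(1)$ and $C_\alpha\delta^3$. The semicircle density is largest at the centre. So, by the semicircle law and Fubini's theorem, the good times fill a fraction $1-o(1)$ of $I$.

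For a block $B$, put $V_B^\pm=\sum_{i\in B}e_i^\pm$. At a good time, every inner block satisfies $V_B^-\ge V_B^+-o(1)$. The last sum in \eqref{eq:diss} is then at least
\[
\frac R{C_\alpha\delta^9}\sum_{B\text{ inner}}V_B^+V_B^- .
\]
Integrate \eqref{eq:diss} over $I$, and use \eqref{eq:source} and $R|I|\to\delta^5$. With probability tending to one, there is a good time at which
\[
\sum_{B\text{ inner}}(V_B^+)^2\le C_\alpha\delta^5+o(1).
\]
At that time $\sum_{B\text{ inner}}V_B^+\le C_\alpha\delta^{3/2}+o(1)$, by Cauchy--Schwarz. The other blocks contribute at most their $x$-length, which is at most $C\alpha\delta+o(1)$. Applying \eqref{eq:diss} from that time until $\tau$ gives
\[
V(\tau)\le C_\alpha\delta^{3/2}+C\alpha\delta+o(1).
\]

\emph{Step 4: the central gaps.} Let $\mathcal C$ consist of the central $\ep n$ gaps of the window. At time $\tau$, their $x$-length is $\ep\delta+o(1)$. Their $\zeta$-length is at most $(1+C\delta+C\ep^2)\ep\delta+o(1)$. Since $|e_i|=2e_i^+-e_i$,
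\[
\frac1{\ep n}\sum_{i\in\mathcal C}\frac{|e_i(\tau)|}\tau\le\frac{C_\alpha\sqrt\delta+C\alpha}\ep+C(\delta+\ep^2)+o(1).
\]
Because $f$ is bounded and Lipschitz, this controls the difference between its averages over $\mathcal C$ for $x$ and for $\zeta$.

Cover the labels $0\le i<1/\tau$, up to a fraction $O(\ep\delta)$, by disjoint sets $\mathcal C$, each with its own window. Their number is bounded as $N\to\infty$. Apply Lemma~\ref{lem:palm} to each, and let $N\to\infty$, $\delta\to0$, $\alpha\to0$ and $\ep\to0$, in this order. This proves \eqref{eq:sine}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ends}}
\begin{proof}
Let $y^n$ solve \eqref{eq:A} with labels $[-n,n]$, started at the origin. Its profile is $u\equiv0$, so $y^n\to X$. The process $(y^n_{i+1}-\tau)_i$ solves \eqref{eq:A} with the shifted noise and has the same profile. Hence $(X_{i+1}-\tau)_i$ is the same function of $(W_{i+1})_i$ as $X$ is of $W$.

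It follows that $G$ is stationary and ergodic, and that $X_i(\tau)/i\to\tau$ in probability as $i\to\infty$. The ergodic theorem gives $\E G_0(\tau)=\tau$.

For (1), take any sequence $\tau\to0$. Choose $n=n(\tau)$ so large that $n\tau\to\infty$, and that the left side of \eqref{eq:sine} for $y^n$ differs from its value for $X$ by $o(1)$. By stationarity, the value for $X$ is $\E f(G_0/\tau,\dots,G_{r-1}/\tau)+o(1)$. Theorem~\ref{thm:sine} identifies the limit.

For (2), approximate $X^u$ by finite solutions $x^N$ of \eqref{eq:A}. By Lemma~\ref{lem:gaps}, the gaps of $x^N$ dominate those of $y^n$ once $[-n,n]$ contains its labels. Letting $n\to\infty$ and then $N\to\infty$ gives $X^u_{i+1}-X_i^u\ge G_i$.

Let $g$ be the gap of the two-particle system with labels $i,i+1$, started at the origin. With $w=W_{i+1}-W_i$,
\[
g(\tau)=\tau+w(\tau)+2\int_0^\tau\bb(g)\,\dd s .
\]
For $\lambda=\min(1,\beta/4)$, It\^o's formula for $e^{-\lambda g}$ gives
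\[
\E\int_0^\infty e^{-\lambda g}\Big(\frac12+2\bb(g)\Big)\dd s\le\frac1\lambda .
\]
Hence $\E\int_0^\infty\bb(g)\,\dd s\le C$.

Lemma~\ref{lem:gaps} gives $G_i\le g$. Since $\E G_i=\tau$, we get $\E(g-G_i)\le C$ for all $\tau$. The same lemma, applied from time $1$, gives
\[
G_i(\tau)\le X^u_{i+1}(\tau)-X^u_i(\tau)\le g(\tau)+X^u_{i+1}(1)-X^u_i(1),\qquad\tau\ge1 .
\]
Both bounds differ from $\tau+w(\tau)$ by a tight family.
\end{proof}

\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:deconv}}\label{pf:deconv}
\begin{proof}
By \eqref{eq:harnack}, the derivatives of $\chi*F_m$ are locally uniformly bounded. By \eqref{eq:Fn}, the functions $F_m$ are locally uniformly bounded and bounded in $L^1(\chi)$.

Along a subsequence, Helly's theorem gives $F_m\to F$ almost everywhere, and
\[
\chi F_m\,\dd w\to\chi F\,\dd w+c_+\delta_{+\infty}-c_-\delta_{-\infty}
\]
weakly on $[-\infty,\infty]$. We have $F_m\ge F_m(0)$ on the positive axis and $F_m\le F_m(0)$ on the negative axis. This gives $c_\pm\ge0$ and the stated limit of $\chi|F_m|\,\dd w$.

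The function $w\mapsto\chi(v-w)/\chi(w)$ is continuous on $[-\infty,\infty]$, with end values $e^{\pm v}$. Testing against it gives the representation in \eqref{eq:rep}. By dominated convergence, $e^{-|v|}\chi*F(v)\to0$ as $|v|\to\infty$, which gives the formula for $c_\pm$.

Thus $\phi$ determines $\chi*F$. With $s=e^v$,
\[
e^{-v}(\chi*F)'(v)=\int\frac{e^w\,\dd F(w)}{(s+e^w)^2}.
\]
Up to sign this is the derivative of a Stieltjes transform, so it determines $\dd F$. Then $\chi*F$ determines $F$. All subsequential limits therefore agree.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gaps}}\label{pf:gaps}
\begin{proof}
Put $d_i=x_i-y_i$ and $w^\theta=\theta x+(1-\theta)y$. The functions $d_i$ are absolutely continuous. At times without collisions,
\[
\dot d_i=\sum_{j\ne i}c_{ij}(d_j-d_i)+f_i,\qquad c_{ij}=\int_0^1|b'(w_i^\theta-w_j^\theta)|\,\dd\theta .
\]
Writing $d_j-d_i$ as a sum of the $e_l$ gives $\dot e_i=\sum_lA_{il}e_l+f_{i+1}-f_i$, where
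\[
A_{il}=\sum_{j>l}(c_{i+1,j}-c_{ij})\quad(l>i),\qquad
A_{il}=\sum_{j\le l}(c_{ij}-c_{i+1,j})\quad(l<i).
\]
These are nonnegative because $|b'|$ decreases with distance. The column sum $\sum_iA_{il}$ is the coefficient of $e_l$ in $\dot d_n-\dot d_1$, namely
\[
-\sum_{j\le l}c_{nj}-\sum_{j>l}c_{1j}\le0 .
\]
Now sum $\dot e_i$ over the $i$ with $e_i>0$. Each column with $e_l>0$ contributes at most $e_l\sum_iA_{il}\le0$. The remaining terms give \eqref{eq:diss}.

Finally let $b(v)=1/v$ and $l>i$. For each of the $R$ right endpoints $j$ of the gaps in the next block,
\[
c_{i+1,j}-c_{ij}\ge\int_0^1\frac{2(w^\theta_{i+1}-w^\theta_i)}{(w^\theta_j-w^\theta_i)^3}\,\dd\theta\ge\frac{x_{i+1}-x_i}{L^3}\ge\frac{e_i^+}{L^3}.
\]
The case $l<i$ uses the previous block in the same way.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:palm}}\label{pf:palm}
\begin{proof}
Scale so that $\ell=1$, and first assume $f\ge0$. For $|\theta|\le\ep/2$, the points $\zeta_i-\theta n$ converge to a dilation of $\Sine$ with intensity $1-O(\ep^2)$. The Palm gaps have mean one and $f$ is Lipschitz. Fatou's lemma and the definition of the Palm measure therefore give
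\[
\liminf_{n\to\infty}\E\sum_i\mathbf 1_{\{\zeta_i\in(\theta n,\theta n+1)\}}f_i\ge\E f(\gamma_1,\dots,\gamma_r)-O(\ep^2).
\]
Average this over $\theta$, using Fatou's lemma again. By the semicircle law, the labels with $|\zeta_i|\le\ep n/2+1$ differ from those with $|i-n/2|\le\ep n/2$ by $O(\ep^3)n+o(n)$ labels in expectation. This proves the required lower bound for $f\ge0$. For general $f$, apply it to $\|f\|_\infty\pm f$.
\end{proof}

\end{document}
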